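\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{A short proof of the gap in the genera\\ of maximal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fuhrmann and Torres showed that a curve of genus $g$ attaining the
Hasse--Weil upper bound over $\mathbb F_{q^2}$ has $4g\le(q-1)^2$ or
$2g=(q-1)q$. We give a proof that needs neither Castelnuovo's bound nor
St\"ohr--Voloch theory. It consists of counting the gaps at one rational
point and computing the order of one differential at that point.
\end{abstract}

\noindent{\bf 1.} Let $q$ be a power of a prime $p$, and let $X$ be a
projective, geometrically irreducible, non-singular curve of genus $g$ over
$k:=\mathbb F_{q^2}$. One calls $X$ \emph{maximal} if
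\begin{equation}\label{max}
\#X(k)=q^2+2gq+1 .
\end{equation}
Ihara \cite{Ih} showed that this forces $2g\le(q-1)q$, and R\"uck and
Stichtenoth \cite{R-Sti} showed that equality occurs only for the Hermitian
curve. The purpose of this note is to simplify the proof of the following
theorem of Fuhrmann and Torres \cite{F-T1}, which settled a conjecture of
Stichtenoth and Xing \cite{Sti-X}.

\begin{theorem}
The genus $g$ of a maximal curve over $\mathbb F_{q^2}$ satisfies
\[
4g\le(q-1)^2\qquad\text{or}\qquad 2g=(q-1)q .
\]
\end{theorem}

The proofs in \cite{F-T1}, \cite[Remark after Thm.~1.4]{F-G-T} and
\cite[\S2.5]{F-T3} study the linear system $|(q+1)P_0|$, $P_0\in X(k)$.
When its dimension is at least three they apply Castelnuovo's genus bound,
in its version for positive characteristic. When its dimension is two they
determine its orders and Frobenius orders in the sense of St\"ohr and Voloch
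\cite{S-V}, and conclude with the ramification divisor or with the point
count of Hefez and Voloch \cite{H-V}. Work on smaller genera
(\cite{K-T}, \cite{Taf}, \cite{M-W}) also relies on genus bounds for curves
in projective space.

None of these tools is used here. Apart from the general facts on Jacobians
recalled in \S2, we need only that there are $g$ gaps at each point and that
the divisor of a non-zero differential has degree $2g-2$. Castelnuovo's bound
is replaced by the count in Claim~\ref{gaps}, which also yields Ihara's
bound. St\"ohr--Voloch theory is replaced by comparing the orders at $P_0$ of
the two sides of the identity (\ref{id}) below. This identity is known: it
is the Frobenius non-classicality condition of \cite{S-V} and \cite{H-V},
and in \cite[\S4]{F-T1} and \cite[\S2.5]{F-T3} it serves to find an equation
of $X$ after the genus has been determined. Our observation is that it can
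be checked directly and then gives the genus at once.

We reprove two known preliminaries by the known arguments: the equivalence
(\ref{fund}), from \cite[Lemma~1]{R-Sti} and \cite[Cor.~1.2]{F-G-T}, and
Claim~\ref{xy}, from \cite[Prop.~1]{Sti-X}, for which we follow
\cite[Lemma~1.1]{F-T3}. The inequalities of Claim~\ref{gaps} are not new
either. Part (i) goes back to Sylvester, and \cite{F-T1} credits part (ii)
to \cite[Prop.~3]{Sti-X}. The semigroup $\langle m,q,q+1\rangle$ is used to
bound $g$ in \cite{F-T2}, by way of Selmer's work on the Frobenius problem.
Our count is a discrete analogue of Castelnuovo's, in the spirit of Lev's
estimates for the growth of sumsets \cite{L}.
\bigskip

\noindent{\bf 2.} Let $X$ be maximal. Points and functions are taken over
$\bar k$ unless we say otherwise. We write $\Fr$ for the Frobenius map of
$X$ relative to $k$. It permutes the points of $X$, and
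$h(\Fr P)=h(P)^{q^2}$ for $h\in k(X)$ regular at $P$.

We recall the standard facts on the Jacobian $J$ of an arbitrary curve over
$k$ (\cite[\S\S19, 21]{Mu}, \cite{Ta}, \cite[\S11]{Mi}). For a prime
$\ell\ne p$, the ring $\operatorname{End}(J)$ acts faithfully on the
$2g$-dimensional space $T_\ell J\otimes\mathbb Q_\ell$. The Frobenius
endomorphism $\pi$ acts semisimply, its eigenvalues have absolute value $q$,
and their sum is $q^2+1-\#X(k)$.

By (\ref{max}) this sum is $-2gq$. So every eigenvalue is $-q$, and
$\pi=-q$. Applying this to the class of $P-Q$ gives the linear equivalence
\begin{equation}\label{fund}
qP+\Fr P\sim(q+1)Q\qquad\text{for all } P\in X,\ Q\in X(k).
\end{equation}
In particular, for $P,Q\in X(k)$ the divisor $(q+1)(P-Q)$ is principal.
Being defined over $k$, it is the divisor of a function in $k(X)$.

\begin{claim}\label{xy}
There are $P_0\in X(k)$ and $x,y\in k(X)$ with pole divisors
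$\dv_\infty(x)=qP_0$ and $\dv_\infty(y)=(q+1)P_0$.
\end{claim}

\begin{proof}
Choose distinct $Q,Q'\in X(k)$ and $z\in k(X)$ with $\dv(z)=(q+1)(Q'-Q)$.
As $p\nmid q+1$, the differential $dz$ has a pole of order $q+2$ at $Q$. It
has no other pole, hence at most $2g+q$ zeros. There are $q^2+2gq>2g+q$
rational points other than $Q$, so one of them, $P_0$, is not a zero of
$dz$. Then $z-z(P_0)$ has a simple zero at $P_0$. Take $y\in k(X)$ with
$\dv(y)=(q+1)(Q-P_0)$, and put $x:=(z-z(P_0))\,y$.
\end{proof}

Fix such $P_0$, $x$, $y$, and let $H$ be the Weierstrass semigroup at $P_0$.
It contains $q$ and $q+1$, and it has exactly $g$ gaps.

\begin{claim}\label{gaps}
{\rm(i)} We have $2g\le(q-1)q$.

{\rm(ii)} If $H$ contains an integer $m$ with $0<m<q$, then $4g\le(q-1)^2$.
\end{claim}

\begin{proof}
Write the non-negative integers in rows of length $q+1$, and record the
positions of the gaps in row $r\ge0$:
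\[
A_r:=\{\,j:\ 0\le j\le q,\ \ r(q+1)+j\notin H\,\}.
\]
Then $g=\sum_r\#A_r$, and no $A_r$ contains $0$ or $q$. We shall use only
that a gap minus an element of $H$ cannot lie in $H$.

(i) Subtracting $q+1$ and $q$ from a gap in row $r+1$, we find
\begin{equation}\label{shift}
j\in A_{r+1}\quad\Longrightarrow\quad j,\ j+1\in A_r .
\end{equation}
So $A_{r+1}\subseteq A_r$, and $\max A_r\notin A_{r+1}$ whenever $A_r$ is
non-empty. Since $\#A_0\le q-1$, we get
$g\le(q-1)+(q-2)+\dots+1=(q-1)q/2$.

(ii) Now no $A_r$ contains $m$ either, so $\#A_0\le q-2$. We show that
$\#A_{r+1}\le\#A_r-2$ whenever $A_{r+1}$ is non-empty. The least element of
$A_{r+1}$ is less than $m$, since otherwise subtracting $m$ would give a
smaller one. Let $i$ be the largest element of $A_{r+1}$ less than $m$. Then
$i+1\notin A_{r+1}$, while $i+1\in A_r$ by (\ref{shift}). Subtracting $m$
from the gap $(r+1)(q+1)+i$ lands in row $r$ and shows that
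$i+q+1-m\in A_r$. As $m<q$, it follows that $\max A_r>i+1$. Thus $i+1$ and
$\max A_r$ are two distinct elements of $A_r\setminus A_{r+1}$, as required.
Consequently
\[
g\le(q-2)+(q-4)+\cdots,
\]
where only positive terms are taken. This sum is $(q-1)^2/4$ for $q$ odd and
$q(q-2)/4$ for $q$ even.
\end{proof}

\begin{claim}\label{identity}
If $4g>(q-1)^2$, then
\begin{equation}\label{id}
(y^{q^2}-y)\,dx=(x^{q^2}-x)\,dy .
\end{equation}
\end{claim}

\begin{proof}
By Claim~\ref{gaps}(ii) the only elements of $H$ up to $q+1$ are $0$, $q$
and $q+1$. Hence $1,x,y$ is a basis of $L((q+1)P_0)$. Let $P\ne P_0$ be any
point; then also $\Fr P\ne P_0$. By (\ref{fund}) there is a function $f$
with
\[
\dv(f)=qP+\Fr P-(q+1)P_0 ,
\]
and after scaling $f=y-ax-b$ with $a,b\in\bar k$. Since $f(\Fr P)=f(P)=0$,
the function $(y^{q^2}-y)-a(x^{q^2}-x)$ vanishes at $P$. Since $q\ge2$, the
differential $df=dy-a\,dx$ vanishes at $P$. Therefore the difference of the
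two sides of (\ref{id}) vanishes at $P$. This differential does not depend
on $P$, so it has infinitely many zeros and is zero.
\end{proof}
\bigskip

\noindent{\bf 3. Proof of the Theorem.}\quad Suppose that $4g>(q-1)^2$, and
let $v$ be the valuation at $P_0$. As $p\nmid q+1$, we have $v(dy)=-(q+2)$.
So (\ref{id}) shows that $dx\ne0$ and
\[
-q^2(q+1)+v(dx)=-q^3-(q+2),
\]
that is, $v(dx)=q^2-q-2$. Away from $P_0$ the function $x$ is regular, and
hence so is $dx$. Therefore
\begin{equation}\label{deg}
2g-2=\deg\dv(dx)\ge v(dx)=q^2-q-2 .
\end{equation}
Together with Claim~\ref{gaps}(i) this gives $2g=(q-1)q$.\hfill$\Box$
\bigskip

\noindent{\bf 4. Remark.}\quad A few more lines recover the result of
\cite{R-Sti} that a maximal curve with $2g=(q-1)q$ is $k$-isomorphic to the
Hermitian curve. We follow the computation in \cite[\S2.5]{F-T3}, but
dispense with order sequences and Hasse derivatives.

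For such a curve $4g>(q-1)^2$, so Claim~\ref{identity} applies and
(\ref{deg}) is an equality. Thus $dx$ has neither zeros nor poles outside
$P_0$, and $t:=dy/dx\in k(X)$ has pole divisor $q^2P_0$. Let $P\ne P_0$ and
let $f$ be as in the proof of Claim~\ref{identity}. We can write $f=s^qh$
with $s$ a local parameter at $P$ and $h$ regular at $P$. Then
$(t-a)\,dx=df=s^q\,dh$, so $t-t(P)$ vanishes at $P$ to order at least $q$.
On the other hand, write $t=t_1^{p^e}$ with $t_1\in k(X)$ and $dt_1\ne0$.
At a point $P\ne P_0$ which is not a zero of $dt_1$, the order of $t-t(P)$
is exactly $p^e$. Hence $p^e\ge q$, and $t=u^q$ for some $u\in k(X)$.

The pole divisor of $u$ is $qP_0$, so $u=\alpha x+\beta$ with
$\alpha,\beta\in k$ and $\alpha\ne0$. For $w:=\alpha y$ the identity
(\ref{id}) becomes
\[
w^{q^2}-w=u^q(u^{q^2}-u).
\]
This says that $c:=w^q+w-u^{q+1}$ satisfies $c^q=c$, so $c\in\mathbb F_q$.
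Choose $\gamma\in k$ with $\gamma^q+\gamma=c$ and replace $w$ by $w-\gamma$.
Then
\[
w^q+w=u^{q+1}.
\]
Finally, $[k(X):k(u,w)]$ divides both $[k(X):k(u)]=q$ and $[k(X):k(w)]=q+1$.
So $k(X)=k(u,w)$, and $X$ is the Hermitian curve.

\begin{thebibliography}{F-G-T}

\bibitem[F-G-T]{F-G-T} Fuhrmann, R.; Garcia, A.; Torres, F.: On maximal
curves, J. Number Theory {\bf 67}, 29--51 (1997); arXiv:alg-geom/9610023.

\bibitem[F-T1]{F-T1} Fuhrmann, R.; Torres, F.: A note on the genus of
certain curves over finite fields, arXiv:alg-geom/9506003 (1995). Published
as: The genus of curves over finite fields with many rational points,
Manuscripta Math. {\bf 89}, 103--106 (1996). Section numbers refer to the
arXiv version.

\bibitem[F-T2]{F-T2} Fuhrmann, R.; Torres, F.: On curves over finite fields
with many rational points, arXiv:alg-geom/9603013 (1996).

\bibitem[F-T3]{F-T3} Fuhrmann, R.; Torres, F.: On Weierstrass points and
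optimal curves, arXiv:alg-geom/9709013 (1997).

\bibitem[H-V]{H-V} Hefez, A.; Voloch, J.F.: Frobenius non classical curves,
Arch. Math. {\bf 54}, 263--273 (1990).

\bibitem[Ih]{Ih} Ihara, Y.: Some remarks on the number of rational points of
algebraic curves over finite fields, J. Fac. Sci. Univ. Tokyo {\bf 28},
721--724 (1981).

\bibitem[K-T]{K-T} Korchm\'aros, G.; Torres, F.: On the genus of a maximal
curve, Math. Ann. {\bf 323}, 589--608 (2002).

\bibitem[L]{L} Lev, V.F.: Structure theorem for multiple addition and the
Frobenius problem, J. Number Theory {\bf 58}, 79--88 (1996).

\bibitem[M-W]{M-W} Ma, L.; Wang, Y.: Maximal curves of large genus or with
many automorphisms, arXiv:2612.22937 (2026).

\bibitem[Mi]{Mi} Milne, J.S.: Jacobian varieties, in: Arithmetic Geometry
(G. Cornell and J.H. Silverman, eds.), Springer-Verlag, New York 1986.

\bibitem[Mu]{Mu} Mumford, D.: Abelian Varieties, Oxford University Press,
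London 1970.

\bibitem[R-Sti]{R-Sti} R\"uck, H.G.; Stichtenoth, H.: A characterization of
Hermitian function fields over finite fields, J. Reine Angew. Math.
{\bf 457}, 185--188 (1994).

\bibitem[Sti-X]{Sti-X} Stichtenoth, H.; Xing, C.: The genus of maximal
function fields over finite fields, Manuscripta Math. {\bf 86}, 217--224
(1995). Cited here as reported in \cite{F-T1} and \cite{F-T3}.

\bibitem[S-V]{S-V} St\"ohr, K.O.; Voloch, J.F.: Weierstrass points and
curves over finite fields, Proc. London Math. Soc. (3) {\bf 52}, 1--19
(1986).

\bibitem[Taf]{Taf} Tafazolian, S.: A proof of the Korchm\'aros--Torres
conjecture on the genus of maximal curves, arXiv:2612.02651 (2026).

\bibitem[Ta]{Ta} Tate, J.: Endomorphisms of abelian varieties over finite
fields, Invent. Math. {\bf 2}, 134--144 (1966).

\end{thebibliography}
\end{document}
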